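\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\on}{\text{ on }}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Fredholm multioperators and algebraic cycles}
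\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal of polynomials whose projective scheme $Y$ is connected. We determine the path components of the space of all commuting Fredholm $d$-tuples of Hilbert space operators that satisfy the equations in $I$. They form a group, isomorphic to the Grothendieck group of coherent sheaves on $Y$ modulo algebraic equivalence and twisting. Rationally, this is the group of algebraic cycles on $Y$ modulo algebraic equivalence and hyperplane sections. It is generated by the graded quotients of the $d$-shift.

Consequently, Fredholm multioperators have homotopy invariants that $K$-homology does not detect. For a very general quintic equation in five variables the group has infinite rank, and there are two pure $5$-contractions of rank two that are unitarily equivalent modulo compact operators but lie in different components.
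\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This paper classifies, up to homotopy, the commuting Fredholm tuples of operators that satisfy a given system of homogeneous polynomial equations. No grading, essential normality or finite rank hypothesis is imposed on the operators. The classifying group depends on the algebraic cycles of the projective variety defined by the equations, and not only on its topology.

We begin with the setting. A {\em multioperator} is a $d$-tuple $\bar T=(T_1,\dots,T_d)$ of commuting bounded operators on a separable Hilbert space $H$. It makes $H$ a module over $\cP=\C[z_1,\dots,z_d]$. If $c_1,\dots,c_d$ are the creation operators on $\Lambda\C^d$, then
$$
B=T_1\otimes c_1+\dots+T_d\otimes c_d
$$
has square zero. Placing $H\otimes\Lambda^{d-k}\C^d$ in degree $k$, we obtain the Koszul complex $\Kos(\bar T;H)$, whose homology is $\Tor_k^{\cP}(H,\C)$. The multioperator is called {\em Fredholm}, or {\em invertible}, when its Dirac operator $B+B^*$ is so \cite{Arv02}. Equivalently, the Koszul homology is finite-dimensional, or zero \cite{Cur81}. Up to sign, the index is the Euler characteristic of this complex.

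In \cite{Arv05}, Arveson set two tasks for Fredholm theory in several variables. One was to show that the natural examples are Fredholm. The other was to express their index geometrically, in the hope of reaching basic questions of algebraic geometry. The natural examples are the quotients of the $d$-shift by graded submodules. He proved essential normality for submodules generated by monomials, pointed out that these carry little geometry, and conjectured the general case. That conjecture has now been proved by Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26a}, and its ungraded form is proved in \cite{DFT26b}. The formula relating index to curvature was established by Gleason, Richter and Sundberg \cite{GRS05}.

The index itself, however, sees none of the geometry. If $f(\bar T)=0$ for a nonzero polynomial $f$, then $\bar T-w$ is invertible whenever $f(w)\ne0$, so the index of $\bar T$ is zero. For essentially normal tuples, Douglas \cite{Dgl06} proposed to use instead the $K$-homology class of the associated extension of $C^*$-algebras. We ask for {\em all} of the homotopy invariants. For a homogeneous ideal $I\subseteq\cP$, let
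$$
\cF(I)=\{\bar T:\ \bar T\text{ is a Fredholm multioperator, } f(\bar T)=0\text{ for all }f\in I\},
$$
the operators acting on a fixed infinite-dimensional space. We give $\cF(I)$ the norm topology. What are its path components?

The raw material for the answer is a family of coherent sheaves. Let $\cO$ be the ring of germs of holomorphic functions at $0\in\C^d$, let $\cO(H)$ be the space of $H$-valued germs, and define the {\em local homology} of $\bar T$ by
$$
\cH_k(\bar T)=H_k\bigl(\Kos(z-\bar T;\cO(H))\bigr),\qquad 0\le k\le d.
$$
It is known that these $\cO$-modules are finitely generated when $\bar T$ is Fredholm (see \cite{Lev89}, \cite{EP96}). We recall the proof, because we need its dependence on $\bar T$. It rests on a standard device (cf.\ \cite{Seg70}) that will be used several times.

\begin{lem}[Elimination]\label{L:elim}
Let $(C,\partial)$ be a complex of modules with a graded decomposition $C=C'\oplus C''\oplus E$ such that the block $\alpha:C'\to C''$ of $\partial$ is invertible. Then $C=C'\oplus\partial C'\oplus E$, and the quotient map $p$ of $C$ onto $C/(C'\oplus\partial C')\cong E$ is a homotopy equivalence.
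\end{lem}

\begin{proof}
The submodule $\partial C'$ is a graph over $C''$, which gives the decomposition. Let $h$ be $\alpha^{-1}$ on $C''$ and zero on $C'\oplus E$. Then $h^2=0$ and $h\partial h=h$, so $1-\partial h-h\partial$ is an idempotent chain map with kernel $C'\oplus\partial C'$. It induces a homotopy inverse $i$ of $p$, with $pi=1$.
\end{proof}

\begin{prop}\label{P:finite}
For $\bar T\in\cF(I)$ there is a finite complex $L_{\bar T}$ of finitely generated free $\cO$-modules that is homotopy equivalent to $\Kos(z-\bar T;\cO(H))$, by means of operator functions holomorphic near $0$. Multiplication by each $f\in I$ is null-homotopic on $L_{\bar T}$.

If $\bar T_n\to\bar T$ in $\cF(I)$, then for large $n$ one can choose $L_{\bar T_n}$ with the same terms as $L_{\bar T}$, so that the differentials and the null-homotopies converge uniformly near $0$.
\end{prop}

\begin{proof}
Put $C'=(\ker B)^\perp$, $C''=\ran B$ and $E=\ker(B+B^*)$. For $z$ near $0$ and $\bar T'$ near $\bar T$, the block $C'\to C''$ of the Koszul differential $\partial$ of $z-\bar T'$ is invertible. Its inverse is holomorphic in $z$ and continuous in $(z,\bar T')$, so Lemma \ref{L:elim} provides the complexes. Write $f(z)-f(w)=\sum_j(z_j-w_j)g_j(z,w)$. Then $s=\sum_jg_j(z,\bar T')\otimes c_j^*$ satisfies $\partial s+s\partial=f(z)$, and $p\,s\,i$ is the required null-homotopy.
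\end{proof}

\begin{rem}[Earlier work]
When there are no equations, the question of path components is Curto's deformation problem \cite{Cur81}, which he posed for tuples that commute modulo compact operators. The index was shown to be a complete invariant for essentially normal tuples by Douglas, and for almost doubly commuting tuples by Li, Li and Wang; see \cite{LLW26}. Levy \cite{Lev89} related the homology sheaves of a commuting tuple to its $K$-homology class. Our concern is with what happens in the presence of equations, where $K$-homology turns out to be insufficient.

The proofs borrow three ideas: Douady's privileged polydiscs \cite{Dou66}, the continuous form of Voiculescu's theorem due to Dadarlat and Eilers \cite{DE01}, and the use of resolution of singularities to prove that an algebraic invariant is stable under continuous deformation, as in Corti\~nas and Thom \cite{CT12}.
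\end{rem}

\section{Statement of Results}\label{S:statement}

Fix a homogeneous ideal $I$. Let $A=\cP/I$, let $V\subseteq\C^d$ be the zero set of $I$, and let $Y=\operatorname{Proj}A\subseteq\PP^{d-1}$. {\em We assume throughout that $Y$ is nonempty and connected.} It may be singular, reducible or nonreduced.

Let $G_0(Y)$ be the Grothendieck group of coherent sheaves on $Y$. Define $G(Y)$ to be its quotient by the following relations.
\begin{enumerate}
\item[(a)] {\em Algebraic equivalence:} $[\cG_a]=[\cG_b]$ whenever $a,b$ are points of a smooth connected curve $\Gamma$ and $\cG$ is a coherent sheaf on $Y\times\Gamma$ that is flat over $\Gamma$.
\item[(b)] {\em Twisting:} $[\cG]=[\cG(1)]$ for every coherent sheaf $\cG$ on $Y$.
\end{enumerate}
Write $\mathcal A_*(Y)$ for the group of algebraic cycles on $Y$ with rational coefficients, modulo algebraic equivalence, and $h$ for intersection with a hyperplane. The Riemann--Roch map identifies $G_0(Y)\otimes\Q$ with the rational Chow group. It commutes with passage to the fibres of $Y\times\Gamma$ and carries twisting to $e^h$ \cite[\S18.3]{Ful98}. Hence
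\begin{equation}\label{E:RR}
G(Y)\otimes\Q\cong\mathcal A_*(Y)/h\,\mathcal A_*(Y).
\end{equation}

A finitely generated graded $A$-module $M$ determines a sheaf on $Y$, whose class in $G(Y)$ we denote by $\langle M\rangle$. By a {\em germ module} we mean a finitely generated $\cO$-module annihilated by $I$. If $M$ is a germ module and $\mathfrak m$ is the maximal ideal of $\cO$, then $\gr M=\bigoplus_n\mathfrak m^nM/\mathfrak m^{n+1}M$ is a finitely generated graded $A$-module. By Proposition \ref{P:finite} we may therefore define the {\em cycle class} of $\bar T\in\cF(I)$ by
$$
\gamma(\bar T)=\sum_{k=0}^d(-1)^k\,\langle\gr\cH_k(\bar T)\rangle\in G(Y).
$$

\begin{thm}\label{T:main}
The map $\gamma:\cF(I)\to G(Y)$ is locally constant and surjective. Two multioperators can be joined by a norm-continuous path in $\cF(I)$ if and only if they have the same cycle class. Thus, with direct sum as addition,
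$$
\pi_0\,\cF(I)\cong G(Y).
$$
\end{thm}

Let $M=\cP^r/N$ be an $A$-module, where $N$ is generated by homogeneous vector polynomials. Compressing the $d$-shift of rank $r$ to the orthogonal complement of $N$ gives a graded pure $d$-contraction $\bar T_M$ of finite rank. These are the examples of \cite{Arv05}.

\begin{cor}\label{C:models}
One has $\gamma(\bar T_M)=\langle M\rangle$. For every $\bar T\in\cF(I)$ there are two such modules $M,M'$ for which $\bar T\oplus\bar T_M$ can be joined to $\bar T_{M'}$ in $\cF(I)$.
\end{cor}

As usual, {\em very general} means outside a countable union of proper algebraic subsets.

\begin{cor}\label{C:quintic}
Let $I$ be generated by a very general homogeneous polynomial of degree five in five variables.
\begin{enumerate}
\item[(i)] The group $\pi_0\,\cF(I)$ has infinite rank.
\item[(ii)] $\cF(I)$ contains two essentially normal graded pure $5$-contractions of rank two that are unitarily equivalent modulo compact operators, but whose classes in $\pi_0\,\cF(I)$ differ by an element of infinite order.
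\end{enumerate}
\end{cor}

\begin{rem}[Examples]
For $I=0$ the group is $\Z$, and $\gamma$ is the index up to sign. For a smooth curve of degree $e$, rank and degree give $G(Y)=\Z\oplus\Z/e$. For a smooth surface, (\ref{E:RR}) shows that the rank of $G(Y)$ is the Picard number. Thus the Fredholm solutions of
$$
T_1^4+T_2^4+T_3^4+T_4^4=0
$$
have twenty independent additive integer invariants. Those of a very general quartic equation have one, although the two surfaces are diffeomorphic.
\end{rem}

\begin{rem}[All cycle groups occur]
Let $Y_0$ be any connected projective variety of dimension $m$, and let $Y=Y_0\times\PP^m$ in its Segre embedding. Then $G_0(Y)=G_0(Y_0)[u]/(1-u)^{m+1}$, compatibly with families. Relation (b) identifies $u$ with twisting by $\cO_{Y_0}(-1)$, which already satisfies $(1-u)^{m+1}=0$ on $G_0(Y_0)$. So $G(Y)$ is $G_0(Y_0)$ modulo algebraic equivalence alone, and $\pi_0\,\cF(I)\otimes\Q\cong\mathcal A_*(Y_0)$.
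\end{rem}

\section{Proofs}\label{S:proofs}

Write $\Pi=\pi_0\,\cF(I)$, and $[\bar T]$ for the component of $\bar T$. The general linear group of a Hilbert space is connected. Hence similar multioperators have the same class, and direct sum makes $\Pi$ a commutative semigroup. We will deduce Theorem \ref{T:main} from three propositions.

\begin{prop}\label{P:stable}
The function $M\mapsto\langle\gr M\rangle$ is additive on short exact sequences of germ modules, and $\gamma$ is locally constant on $\cF(I)$.
\end{prop}

\begin{prop}\label{P:local}
$\Pi$ is a group. There is a function $\beta$ from germ modules to $\Pi$, additive on short exact sequences, such that
\begin{equation}\label{E:local}
[\bar T]=\sum_{k=0}^d(-1)^k\beta(\cH_k(\bar T)),\qquad \bar T\in\cF(I).
\end{equation}
Every germ module is $\cH_0(\bar T)$ for some $\bar T\in\cF(I)$ whose other local homology vanishes.
\end{prop}

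For a graded $A$-module $M$ we write $\beta(M)$ for $\beta(M\otimes_{\cP}\cO)$.

\begin{prop}\label{P:deform}
$\beta(M)=\beta(\gr M)$ for every germ module $M$. There is a homomorphism $\bar\beta:G(Y)\to\Pi$ with $\bar\beta\langle M\rangle=\beta(M)$ for graded $M$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:stable}, $\gamma$ defines a homomorphism $\Pi\to G(Y)$. By (\ref{E:local}) and Proposition \ref{P:deform}, $\bar\beta\gamma$ is the identity, so $\gamma$ is injective on $\Pi$. The group $G(Y)$ is generated by the classes $\langle A/J\rangle$, with $J$ a homogeneous ideal. Since $\gr(A/J\otimes_\cP\cO)=A/J$, the last statement of Proposition \ref{P:local} shows that $\gamma$ is surjective.
\end{proof}

We take up Proposition \ref{P:stable} first. A convergent sequence of multioperators need not lie in any finite-dimensional family, and its local homology can jump. We will nevertheless place the cycle classes of a subsequence in an algebraic family.

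We use the groups $K_n(\mathcal X\on\mathcal Z)$ of Thomason and Trobaugh \cite{TT90}, formed from perfect complexes on $\mathcal X$ that are exact off the closed set $\mathcal Z$. All schemes below are quasi-compact and separated, and all closed sets have quasi-compact complement. The following facts are needed.
\begin{enumerate}
\item[(K1)] If $\mathcal Z,\mathcal Z'$ are closed, there is a natural exact sequence
$$
K_0(\mathcal X\on\mathcal Z)\to K_0(\mathcal X\setminus\mathcal Z'\on\mathcal Z\setminus\mathcal Z')\to K_{-1}(\mathcal X\on\mathcal Z\cap\mathcal Z')
$$
\cite[Theorem 7.4]{TT90}.
\item[(K2)] The groups take filtered inverse limits of schemes, with affine transition maps, to direct limits \cite[Theorem 7.2]{TT90}.
\item[(K3)] If $\mathcal X$ is regular and Noetherian, then $K_0(\mathcal X\on\mathcal Z)=G_0(\mathcal Z)$ and $K_{-1}(\mathcal X\on\mathcal Z)=0$ \cite[\S\S3, 6]{TT90}.
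\end{enumerate}

\begin{proof}[Proof of Proposition \ref{P:stable}]
Let $\cB$ be the blow-up of $\Spec\cP$ at the origin and $\cE\cong\PP^{d-1}$ its exceptional divisor. Let $\cV$ be the inverse image of $Y$ under the projection $\cB\to\PP^{d-1}$. Then $\cV\cap\cE=Y$, and $\cV\setminus\cE$ is the punctured cone. For a commutative $\C$-algebra $\Lambda$, let $\cB_\Lambda,\cE_\Lambda,\cV_\Lambda,Y_\Lambda$ be obtained by the base change $\cP\to\Lambda[[z]]$. Note that $\cE_\Lambda=\PP^{d-1}\times\Spec\Lambda$ and $Y_\Lambda=Y\times\Spec\Lambda$. Put
\begin{align*}
\mathsf K(\Lambda)&=K_0(\cB_\Lambda\on\cV_\Lambda),\\
\mathsf K^\circ(\Lambda)&=K_0(\cB_\Lambda\setminus\cE_\Lambda\on\cV_\Lambda\setminus\cE_\Lambda),\\
\mathsf K^Y(\Lambda)&=K_0(\cE_\Lambda\on Y_\Lambda).
\end{align*}
Restriction gives maps $j^*:\mathsf K\to\mathsf K^\circ$ and $i^*:\mathsf K\to\mathsf K^Y$, natural in $\Lambda$.

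\vskip0.1in
{\bf Assertion 1.} {\em There is a homomorphism $\operatorname{sp}:\mathsf K^\circ(\C)\to G(Y)$ such that $\operatorname{sp}(j^*x)$ is the class of $i^*x$. It takes the class of the completion of a germ module $M$ to $\langle\gr M\rangle$.}
\vskip0.1in

The scheme $\cB_\C$ is regular and Noetherian, so the three groups are Grothendieck groups of coherent sheaves. Thus $j^*$ is surjective, and its kernel is generated by the sheaves $\cG$ on $Y$. For these, $i^*[\cG]=[\cG]-[\cG(1)]$, so $\operatorname{sp}$ is well defined. The Rees module $\bigoplus\mathfrak m^n\hat M$ defines a coherent sheaf on $\cB_\C$, supported on $\cV_\C$, that agrees with $\hat M$ off $\cE$. A local equation of $\cE$ acts injectively on it, and its restriction to $\cE$ is the sheaf of $\gr M$. This proves Assertion 1.

The additivity of $\langle\gr M\rangle$ follows. So does the formula
\begin{equation}\label{E:sp}
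\gamma(\bar T)=\operatorname{sp}\,\bigl[L_{\bar T}\otimes_\cO\C[[z]]\bigr].
\end{equation}

Now let $\omega$ be a free ultrafilter on $\mathbb N$.

\vskip0.1in
{\bf Assertion 2.} {\em For each $y\in\mathsf K^\circ(\ell^\infty(\mathbb N))$ there is a set $N\in\omega$ such that the image of $y$ in $\mathsf K^\circ(\ell^\infty(N))$ is in the range of $j^*$.}
\vskip0.1in

By (K1), the obstruction to lifting an element of $\mathsf K^\circ(\Lambda)$ lies in $K_{-1}(\cB_\Lambda\on Y_\Lambda)$. We claim that this group is naturally isomorphic to
$$
\mathsf N(\Lambda)=K_{-1}(\cB\times\Spec\Lambda\on Y_\Lambda).
$$
This is an instance of formal excision (cf.\ \cite[\S5]{Bha16}), and the proof is as follows. The morphism $\pi:\cB_\Lambda\to\cB\times\Spec\Lambda$ is affine. The ring $\Lambda[[z]]$ is flat over the Noetherian ring $\cP$, being the completion of a free module. So a local equation $t$ of $\cE$ is a non-zero-divisor on both schemes, and the quotients by $t$ agree. Hence $t$ acts as a quasi-isomorphism on the cone of the map of structure sheaves $\cO_{\cB\times\Spec\Lambda}\to\pi_*\cO_{\cB_\Lambda}$. The derived tensor product of this cone with a quasi-coherent complex $\cG$ supported on $Y_\Lambda$ is then zero, which says that $\cG\to\pi_*L\pi^*\cG$ is a quasi-isomorphism. Since $\pi_*$ detects quasi-isomorphisms, $L\pi^*$ is an equivalence of the derived categories with support in $Y_\Lambda$. It preserves their compact objects, which are the perfect complexes with that support. The claim follows.

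By (K2) and (K3), the functor $\mathsf N$ commutes with filtered direct limits and vanishes on smooth algebras. Consider
$$
\Lambda_\omega=\varinjlim_{N\in\omega}\ell^\infty(N).
$$
This ring is a domain. Given two bounded sequences, one dominates the other in absolute value on a set in $\omega$, so $\Lambda_\omega$ is a valuation ring. If $\Lambda_0\subseteq\Lambda_\omega$ is a finitely generated subalgebra, the valuative criterion of properness lifts $\Spec\Lambda_\omega\to\Spec\Lambda_0$ to a resolution of singularities of $\Spec\Lambda_0$. The lift factors through an affine open set, because $\Lambda_\omega$ is local. Thus $\Lambda_\omega$ is a filtered union of smooth algebras, and
$$
\varinjlim_{N\in\omega}\mathsf N(\ell^\infty(N))=\mathsf N(\Lambda_\omega)=0.
$$
The obstruction therefore vanishes on some $N\in\omega$, proving Assertion 2.

Suppose now that $\bar T_n\to\bar T$ in $\cF(I)$, and that $\gamma(\bar T_n)\ne\gamma(\bar T)$ for all $n$. Discard finitely many terms and apply Proposition \ref{P:finite}. Each Taylor coefficient of the differentials and null-homotopies is a convergent sequence. So the complexes $L_{\bar T_n}$ together form a finite free complex over $\ell^\infty(\mathbb N)[[z]]$, on which every $f\in I$ is null-homotopic. It defines a class $y\in\mathsf K^\circ(\ell^\infty(\mathbb N))$. By Assertion 2 we have $y=j^*x$ over $\ell^\infty(N)$ for some $N\in\omega$. By (K2), $i^*x$ comes from a class $x_0\in\mathsf K^Y(\Lambda_0)$, where $\Lambda_0\subseteq\ell^\infty(N)$ is finitely generated.

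Evaluation at $n\in N$, and the limit along $\omega$, are characters of $\ell^\infty(N)$. They define complex points $a_n$ and $a$ of $\Spec\Lambda_0$. By naturality and (\ref{E:sp}), the fibres of $x_0$ at these points represent $\gamma(\bar T_n)$ and $\gamma(\bar T)$. Since $a_n\to a$ along $\omega$ in the classical topology, some $a_n$ lies in the same connected component as $a$. These two points are joined by a chain of images of smooth connected affine curves.

On such a curve $\Gamma$, the class $x_0$ pulls back to an element of $G_0(Y\times\Gamma)$. This group is generated by the structure sheaves of irreducible subvarieties. Each of those is either flat over $\Gamma$, or lies in a single fibre, in which case all its derived fibres have class zero. By relation (a), all fibres of $x_0$ over $\Gamma$ have the same class in $G(Y)$. Hence $\gamma(\bar T_n)=\gamma(\bar T)$, a contradiction.
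\end{proof}

We turn to the construction of homotopies. A {\em Hilbert $A$-module} is a separable Hilbert space, possibly finite-dimensional, with a multioperator that satisfies the equations in $I$. Maps of Hilbert modules are bounded. If two terms of a short exact sequence are Fredholm, or invertible, then so is the third, by the long exact sequence of $\Tor$. A multioperator with an invertible coordinate is invertible.

Fix a point $\lambda$ of the path-connected set $V\setminus\{0\}$. The same letter will denote the corresponding scalar multioperator of infinite multiplicity.

\begin{lem}\label{L:unit}
$[\bar T\oplus\lambda]=[\bar T]$ for all $\bar T\in\cF(I)$. Thus we may define $[W]=[W\oplus\lambda]$ for every Fredholm Hilbert $A$-module $W$. This class is additive on short exact sequences of such modules, and it is zero if $\dim W<\infty$.
\end{lem}

\begin{proof}
An extension of Fredholm modules is joined to their direct sum by multiplying its off-diagonal corner by $t\in[0,1]$; for $t>0$ this is a similarity. A finite-dimensional module is therefore joined to a diagonal one, whose eigenvalues can be moved to $\lambda$ within $V$. Only the first statement remains to be proved.

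Let $\mathcal C$ be the unital $C^*$-algebra generated by $\bar T$ and the compact operators. A commuting tuple has nonempty joint approximate point spectrum \cite{Bun71}. Apply this in the Calkin algebra and use the GNS construction. We obtain a unital representation $\sigma$ of $\mathcal C$ on a separable space $H_\sigma$, vanishing on the compact operators, such that $\sigma(\bar T)$ has a joint eigenvalue $\mu$. We may take $\sigma$ of infinite multiplicity. Since $\sigma(\bar T)$ is invertible and satisfies $I$, we have $\mu\in V\setminus\{0\}$.

By Voiculescu's theorem \cite{Voi76}, there is a unitary $H\oplus H_\sigma\oplus H_\sigma\oplus\cdots\to H$ that intertwines $\mathrm{id}\oplus\sigma\oplus\sigma\oplus\cdots$ with $\mathrm{id}$ modulo compact operators. Its restrictions $v_n$ to the copies of $H_\sigma$ are isometries with orthogonal ranges, and $\|av_n-v_n\sigma(a)\|\to0$ for $a\in\mathcal C$. Interpolate by $\cos\theta\,v_n+\sin\theta\,v_{n+1}$ to obtain a continuous path of isometries $v_t$ with the same asymptotic property. Choose isometries $s_1,s_2$ that commute with $\sigma$ and satisfy $s_1s_1^*+s_2s_2^*=1$. Then
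$$
u_t(\xi,\eta)=(1-v_tv_t^*)\xi+v_ts_1v_t^*\xi+v_ts_2\eta
$$
is a continuous path of unitaries $H\oplus H_\sigma\to H$, and $u_t^*\bar Tu_t\to\bar T\oplus\sigma(\bar T)$ in norm as $t\to\infty$.

So $\bar T$ is joined to $\bar T\oplus\sigma(\bar T)$. Split off the infinite-dimensional $\mu$-eigenspace as in the first paragraph, and move $\mu$ to $\lambda$. This joins $\bar T$ to a multioperator of the form $\bar T'\oplus\lambda$. Since $\lambda\oplus\lambda\cong\lambda$, the statement follows.
\end{proof}

\begin{lem}\label{L:chart}
A Hilbert $A$-module on which some coordinate $z_j$ is invertible has class zero.
\end{lem}

\begin{proof}
Such a space $H$ is a module over $A'=A[1/z_j]$, and all its closed $A'$-subquotients are invertible. Filter $H$ by the closures of $\mathfrak n^kH$, where $\mathfrak n$ is the nilradical of $A'$. By Lemma \ref{L:unit} we may then assume $\mathfrak nH=0$.

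Let $V'=\{(z,w)\in V\times\C:z_jw=1\}$. By Cartan's Theorem B, restriction maps the entire functions onto $\cO(V')$, and its kernel is generated by the polynomials that vanish on $V'$. So $\cO(V')$, with the topology of compact convergence, is a nuclear Fr\'echet space. The entire functional calculus of $(\bar T,T_j^{-1})$ induces a continuous homomorphism $\Phi$ of $\cO(V')$ into the bounded operators on $H$. By nuclearity,
$$
\Phi(f)=\sum_n\phi_n(f)X_n,\qquad\sum_n\|X_n\|<\infty,\qquad|\phi_n(f)|\le\sup_K|f|,
$$
for some linear functionals $\phi_n$ and a compact set $K\subseteq V'$. Expand the restriction map $\cO(V')\to C(K)$ in the same way, and represent the resulting functionals by measures. This gives a finite measure $\nu$ of compact support in $V'$ such that $\sup_K|f|\le\int|f|\,d\nu$.

Let $P^2(\nu)$ be the closure of $\cO(V')$ in $L^2(\nu)$. Then $\sum X_n\otimes\phi_n$ is a bounded map of the Hilbert tensor product $H\otimes P^2(\nu)$ onto $H$, sending $\xi\otimes f$ to $\Phi(f)\xi$. Thus $H$ is an $A'$-subquotient of $H\otimes L^2(\nu)$, with $A'$ acting on the second factor.

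The latter module is a normal tuple with spectrum in $V\setminus\{0\}$, and it has class zero. Indeed, triangulate $V\setminus\{0\}$, split the tuple into finitely many summands each with spectrum in a closed simplex, and contract each simplex to $\lambda$ within $V\setminus\{0\}$. Hence $[H]$ has an inverse in $\Pi$. The same applies to the infinite direct sum $H^\infty$, and $[H]+[H^\infty]=[H^\infty]$ gives $[H]=0$.
\end{proof}

Next we attach Hilbert modules to germ modules. Call a finite complex of Hilbert spaces $C_m\to\dots\to C_0$ a {\em resolution} if it is exact in positive degrees and its last map has closed range. Lemma \ref{L:elim}, with $E=C_0\ominus\partial C_1$, gives the following.
\begin{enumerate}
\item[(R1)] Every complex sufficiently close to a resolution is a resolution. Its $H_0$ is identified with the fixed space $E$ by a map that depends continuously on the differential.
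\item[(R2)] An extension of one resolution by another is a resolution.
\end{enumerate}
For (R2), make the off-diagonal corner of the differential small by a similarity and apply (R1). Note also that a bounded quasi-isomorphism of complexes of Hilbert spaces is a homotopy equivalence, since its cone is exact and therefore splits. In particular, one complex has closed ranges if the other does.

For a polyradius $\rho=(\rho_1,\dots,\rho_d)$, a {\em $\rho$-space} is a tensor product $W=W_1\otimes\dots\otimes W_d$, where $W_j$ is either the Hardy space or the $L^2$ space of the circle $|z_j|=\rho_j$. We write $H^2_\rho$ when all factors are Hardy spaces. Let $L$ be a finite complex of finitely generated free $\cO$-modules whose matrices are holomorphic near the closed polydisc of radius $\rho$. Letting those matrices act on $W$ gives a complex $L(W)$.

We say that a statement holds {\em for all small $\rho$} if there are positive functions $\epsilon_j$ such that it holds whenever
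\begin{equation}\label{E:small}
\rho_1<\epsilon_1,\quad\rho_2<\epsilon_2(\rho_1),\quad\dots,\quad\rho_d<\epsilon_d(\rho_1,\dots,\rho_{d-1}).
\end{equation}
Finitely many such statements hold simultaneously for all small $\rho$. The next lemma is a Hardy space form of Douady's theorem \cite{Dou66}.

\begin{lem}\label{L:priv}
Let $L$ be a finite free resolution of a finitely generated $\cO$-module $M$. For all small $\rho$, $L(W)$ is a resolution for every $\rho$-space $W$.
\end{lem}

\begin{proof}
Any two resolutions of $M$ are homotopy equivalent, so the assertion depends only on $M$. It passes to extensions by the horseshoe lemma and (R2). Filtering $M$ by the kernels of the powers of $z_d$, we may assume that $z_d$ is either zero or injective on $M$. We use induction on $d$, the case $d=0$ being trivial, and write $W=W'\otimes W_d$.

If $z_dM=0$, resolve $M$ by a complex $L'$ in $d-1$ variables. We can take $L(W)$ to be the tensor product of $L'(W')$ with $z_d:W_d\to W_d$, and both factors are resolutions. If $z_d$ is injective, then $L'=L|_{z_d=0}$ resolves $M/z_dM$. So for small $(\rho_1,\dots,\rho_{d-1})$, the complex $L'(W')\otimes W_d$ is a resolution, with bounds independent of $\rho_d$. Its differential is within $O(\rho_d)$ of that of $L(W)$, and (R1) applies.
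\end{proof}

Put $M_\rho=H_0(L(H^2_\rho))$. Homomorphisms lift to resolutions, uniquely up to homotopy. So on any finite diagram of modules, and for all small $\rho$, the construction $M\mapsto M_\rho$ is functorial and preserves short exact sequences. In particular, $M_\rho$ is a Hilbert $A$-module when $M$ is a germ module. Breaking an arbitrary finite free complex $L$ into short exact sequences, we find that for all small $\rho$
\begin{equation}\label{E:hom1}
L(H^2_\rho)\text{ has closed ranges, and }H_k(L(H^2_\rho))\cong H_k(L)_\rho .
\end{equation}

In the other direction, the Koszul homology of $H^2_\rho$ is $\C$ in degree zero. Its local homology is therefore $\cO$ in degree zero, the isomorphism sending $F\in\cO(H^2_\rho)$ to the germ $z\mapsto F(z)(z)$. A multiplier of $H^2_\rho$ acts on this copy of $\cO$ by multiplication. Consequently, for any $\rho$,
\begin{equation}\label{E:hom2}
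\begin{gathered}
\text{if $L(H^2_\rho)$ is a resolution of $\bar T$,}\\
\text{then $\bar T$ is Fredholm and }\cH_k(\bar T)\cong H_k(L).
\end{gathered}
\end{equation}

Write $A_\rho=H^2_\rho/IH^2_\rho$, and let $L_A$ be the minimal graded free resolution of $A$ over $\cP$. Call a Hilbert $A$-module $N$ {\em negligible} if it has a finite filtration by closed submodules such that each quotient has an invertible coordinate. Such a module is invertible, and it has class zero by Lemma \ref{L:chart}. For any separable Hilbert space $H$, the module $H\otimes N$ is also negligible.

\begin{lem}\label{L:shrink}
There are polyradii $R$ with $\min_jR_j$ arbitrarily large and with the following property. For all small $r$, the complexes $L_A(H^2_R)$ and $L_A(H^2_r)$ are resolutions, and there is an exact sequence of Hilbert $A$-modules
\begin{equation}\label{E:shrink}
0\longrightarrow A_R\longrightarrow A_r\oplus N\longrightarrow N'\longrightarrow0
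\end{equation}
with $N$ and $N'$ negligible. Moreover, $[A_r]$ has an inverse in $\Pi$.
\end{lem}

\begin{proof}
Choose $R$ satisfying the inequalities (\ref{E:small}) that Lemma \ref{L:priv} provides for $L_A$. For all small $r$ we have $r_j<R_j$, and each of the polyradii
$$
\rho^j=(R_1,\dots,R_j,r_{j+1},\dots,r_d),\qquad0\le j\le d,
$$
satisfies the same inequalities. Since $L_A$ is graded, multiplying all radii by a constant changes $L_A(W)$ only by an isomorphism. We may therefore make $R$ as large as we please, while keeping the conclusion of Lemma \ref{L:priv} for every $\rho^j$.

In the variable $z_j$, let $U_j$ be the Hardy space of the annulus $r_j<|z_j|<R_j$. Laurent expansion shows that
$$
0\to H^2_{R_j}\to H^2_{r_j}\oplus U_j\to L^2_{r_j}\to0
$$
is exact, the maps being $f\mapsto(f,f)$ and $(f,g)\mapsto g-f$. Tensoring with Hardy spaces in the other variables gives
$$
0\to H^2_{\rho^j}\to H^2_{\rho^{j-1}}\oplus W\to W'\to0,
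$$
where $W'$ is a $\rho^{j-1}$-space and $z_j$ is invertible on $W$ and $W'$. Applied to the outer terms, $L_A$ gives resolutions. By (R2) the same holds for the middle term. Taking $H_0$ yields an exact sequence of Hilbert $A$-modules
$$
0\to A_{\rho^j}\to A_{\rho^{j-1}}\oplus N_j\to N_j'\to0,
$$
with $z_j$ invertible on $N_j$ and $N_j'$. Compose these embeddings for $j=d,\dots,1$. We obtain (\ref{E:shrink}) with $N=\bigoplus N_j$, and with $N'$ filtered by the $N_j'$.

In particular $[A_r]=[A_R]$. The map $A_R\to A_r$ is induced by restriction to a smaller polydisc, so it is compact. Therefore $A_R\to N$ has finite-dimensional kernel and closed range. If $N''$ is its cokernel, Lemma \ref{L:unit} gives $[A_R]+[N'']=[N]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:local}]
Let $\bar T\in\cF(I)$ act on $H$. Choose $R$ as in Lemma \ref{L:shrink} with $R_j>\|T_j\|$ for all $j$. Let $Q$ be a resolution of $A$ by finitely generated free $A\otimes A$-modules; in general it is infinite. For a Hilbert $A$-module $W$, define
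$$
C(W)=Q\otimes_{A\otimes A}(H\otimes W).
$$
Each term is a finite sum of copies of the Hilbert tensor product $H\otimes W$, and the differentials are matrices of polynomials in the operators on the two factors. We regard $C(W)$ as a complex of Hilbert $A$-modules {\em through the action on $W$}. It is an exact functor of $W$.

\vskip0.1in
{\bf Assertion 1.} {\em For all small $r$, the complexes $C(A_R)$ and $C(A_r)$ have closed ranges. The homology of $C(A_R)$ is $\bar T$ in degree zero, and $H_k(C(A_r))\cong\cH_k(\bar T)_r$.}
\vskip0.1in

Let $\rho$ be $R$ or $r$. Since $H\otimes L_A(H^2_\rho)$ is a resolution, $\Tor_k^{A\otimes\cP}(A\otimes A,H\otimes H^2_\rho)$ is zero for $k>0$ and is $H\otimes A_\rho$ for $k=0$. So the change of rings map
$$
\Tor^{A\otimes\cP}(A,H\otimes H^2_\rho)\longrightarrow\Tor^{A\otimes A}(A,H\otimes A_\rho)
$$
is an isomorphism. Over $A\otimes\cP$, the module $A$ is resolved by the Koszul complex of the elements $1\otimes z_j-z_j\otimes1$. A comparison map from that complex to $Q$ has polynomial entries. It therefore induces a bounded quasi-isomorphism
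$$
\Kos(z-\bar T;H\otimes H^2_\rho)\longrightarrow C(A_\rho)
$$
that commutes with multiplication by the $z_j$. For $\rho=R$, division by $z_j-T_j$, one variable at a time, shows that the left side is a resolution of $H$, on which $z$ acts as $\bar T$. For $\rho=r$, the left side is homotopy equivalent to $L_{\bar T}(H^2_r)$ by Proposition \ref{P:finite}, and (\ref{E:hom1}) applies. This proves Assertion 1.

Put $n=d+1$.

\vskip0.1in
{\bf Assertion 2.} {\em For all small $r$ there is an exact sequence
\begin{equation}\label{E:three}
0\longrightarrow F'\longrightarrow F\longrightarrow F''\longrightarrow0
\end{equation}
of complexes of Hilbert $A$-modules, in degrees $\ge-1$, with the following properties. The terms of $F'$ are negligible. For $k\le n$, $F''_k$ is a finite sum of copies of $A_r$. The complexes $F$ and $F''$ have closed ranges, and their homology modules are those of $C(A_R)$ and $C(A_r)$, respectively.}
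\vskip0.1in

Let $\tilde F$ be the total complex of $C(A_r\oplus N)\to C(N')$, so that
$$
\tilde F_k=C_k(A_r)\oplus F'_k,\qquad F'_k=C_k(N)\oplus C_{k+1}(N').
$$
By (\ref{E:shrink}), $C(A_R)\to\tilde F$ is a quasi-isomorphism. Also $F'$ is a subcomplex with negligible terms, and $\tilde F/F'=C(A_r)$.

Now consider $C(\C)$, where $\C$ is the module at the origin, and let $b$ be its differential. Its homology is $\Tor^A(H,\C)$. This is finite-dimensional in each degree, as one sees by induction on $p$ from the spectral sequence
$$
E^2_{pq}=\Tor_p^A(H,\C)\otimes\Tor_q^{\cP}(A,\C)\Longrightarrow\Tor^{\cP}_{p+q}(H,\C).
$$
So $b$ has closed ranges. Decompose $C(\C)=C'\oplus C''\oplus E$ orthogonally, taking $C'=(\ker b)^\perp$ in degrees $\le n+1$ and $C''=\ran b$ in degrees $\le n$, and taking both to be zero in higher degrees. Then $E_k$ is finite-dimensional for $k\le n$.

As a graded module, $C(A_r)=C(\C)\otimes A_r$. Since $z_j$ has norm at most $r_j$ on $A_r$, the differential in each fixed degree is close to $b\otimes1$ when $r$ is small. Thus its block $C'\otimes A_r\to C''\otimes A_r$ is an invertible module map. Apply Lemma \ref{L:elim} with this block to both $\tilde F$ and $C(A_r)$, and call the quotients $F$ and $F''$. Their terms are $(E_k\otimes A_r)\oplus F'_k$ and $E_k\otimes A_r$. This proves Assertion 2.

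Let $Z_k$ and $B_k$ denote cycles and boundaries. In $F$ and in $F''$, the homology modules and the terms of degree $\le n$ are Fredholm. By induction upward from degree $-1$, so are $Z_k$ and $B_k$ for $k\le n$. Lemma \ref{L:unit} now gives
$$
[B_0F]+[\bar T]+[B_{-1}F]=[F_0]=(\dim E_0)[A_r].
$$
The right side has an inverse, so $[\bar T]$ has an inverse. As $\bar T$ was arbitrary, {\em $\Pi$ is a group}. It follows that every invertible module $W$ has class zero, since $W^\infty$ is invertible and $W\oplus W^\infty\cong W^\infty$.

We may now take alternating sums:
\begin{align*}
\sum_{k\le n}(-1)^k[F_k]&=[\bar T]+(-1)^n[Z_nF],\\
\sum_{k\le n}(-1)^k[F''_k]&=\sum_{k=0}^d(-1)^k[\cH_k(\bar T)_r]+(-1)^n[Z_nF''].
\end{align*}
The left sides are equal. The long exact sequence of (\ref{E:three}) shows that $F'$ is exact in degrees $\ge d$. Hence
$$
0\to Z_nF'\to Z_nF\to Z_nF''\to0
$$
is exact, and so is $0\to Z_{k+1}F'\to F'_{k+1}\to Z_kF'\to0$ for every $k\ge d$. Because the terms of $F'$ are invertible,
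$$
\Tor^\cP_i(Z_nF',\C)\cong\Tor^\cP_{i-1}(Z_{n+1}F',\C)\cong\dots\cong0 .
$$
So $Z_nF'$ is invertible, and $[Z_nF]=[Z_nF'']$. We have proved that
\begin{equation}\label{E:almost}
[\bar T]=\sum_{k=0}^d(-1)^k[\cH_k(\bar T)_r]\qquad\text{for all small }r.
\end{equation}

Finally, let $M$ be a germ module and fix a small $\rho$. By (\ref{E:hom2}), the local homology of $M_\rho\oplus\lambda$ is $M$ in degree zero. Applying (\ref{E:almost}) to this multioperator shows that $[M_r]=[M_\rho]$ for all small $r$. Define $\beta(M)$ to be this common value. It is additive because $M\mapsto M_r$ preserves a given exact sequence for all small $r$, and (\ref{E:almost}) becomes (\ref{E:local}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:deform}]
Let $L^t$ be a family of finite free complexes whose matrices are holomorphic in $(t,z)$ near $(0,0)$, and suppose that $L^t$ resolves a germ module $M^t$. Suppose also that for each $t$ and each $f\in I$, multiplication by $f$ on $L_0^t$ factors through $L_1^t\to L_0^t$, by a matrix holomorphic on a polydisc independent of $t$. We claim that
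\begin{equation}\label{E:family}
\beta(M^t)=\beta(M^0)\qquad\text{for $t$ near $0$}.
\end{equation}
Indeed, fix a small $\rho$ for which $L^0(H^2_\rho)$ is a resolution. By (R1), for $t$ near $0$ the complexes $L^t(H^2_\rho)$ resolve a norm-continuous family of multioperators $\bar T^t$ on a fixed space. The factorization shows that they satisfy $I$. By (\ref{E:hom2}) and (\ref{E:local}) they are Fredholm and $[\bar T^t]=\beta(M^t)$, which gives (\ref{E:family}).

Let $M$ be a germ module. A finite graded free resolution of $\gr M$ over $\cP$ lifts, one step at a time, to a filtered free resolution $L$ of $M$ over $\cO$. This means that each matrix entry $a$ of $L$ vanishes to order at least $e$, where $e$ is the difference of the degrees of the two basis vectors involved, and that the part of $a$ of degree $e$ is the corresponding graded entry. Replace $a(z)$ by $t^{-e}a(tz)$. This gives a family $L^t$ as above, in which $L^0$ is the graded resolution. For $t>0$, $L^t$ is isomorphic to the pullback of $L$ by $z\mapsto tz$. So $(M^t)_\rho$ is $M_{t\rho}$ with its operators multiplied by $1/t$. Since $I$ is homogeneous, multiplying a multioperator by a positive scalar does not change its component. Thus $\beta(M^t)=\beta(M)$, and (\ref{E:family}) gives $\beta(M)=\beta(\gr M)$.

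On finitely generated graded $A$-modules, $\beta$ is additive and is unaffected by shifts of the grading. It vanishes on finite-dimensional modules by Lemma \ref{L:unit}. By Serre's description of coherent sheaves on $Y$, it induces a homomorphism $G_0(Y)\to\Pi$ that respects relation (b).

To verify (a), let $\cG$ be flat over $\Gamma$. Over a small affine neighbourhood of a given point of $\Gamma$, represent $\cG$ by a finitely generated graded module over $\C[\Gamma]\otimes A$. After dividing by its $\C[\Gamma]$-torsion, this module is flat over $\Gamma$. Shrinking the neighbourhood, choose a finite graded free resolution of it over $\C[\Gamma]\otimes\cP$. By flatness it specializes to a resolution of each fibre. So (\ref{E:family}) shows that the image of $[\cG_a]$ in $\Pi$ is a locally constant function of $a\in\Gamma$, and hence constant.
\end{proof}

\section{Quotients of the $d$-shift}\label{S:quot}

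We now compute the cycle class of Arveson's examples and deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{C:models}]
The multioperator $\bar T_M$ is essentially normal by \cite{BD26} or \cite{DFT26a}, hence Fredholm by \cite[Proposition 1.1]{Arv05}. It acts on the Hilbert direct sum $H$ of the homogeneous parts of $M$. Its Koszul complex is an orthogonal sum of finite-dimensional complexes, and it has closed ranges and finite-dimensional homology. So the inclusion $M\subseteq H$ induces an isomorphism on Koszul homology.

Consider the inclusion
$$
\Kos(z-\bar T_M;M\otimes_\C\cO)\longrightarrow\Kos(z-\bar T_M;\cO(H)).
$$
Since $\cO$ is flat over $\cP$, the homology of the left side is $M\otimes_\cP\cO$ in degree zero. The cone therefore has finitely generated homology. The coordinates form a regular sequence on each of its terms, and we have just seen that it is exact modulo the coordinates. By Nakayama's lemma the cone is exact. Hence $\gamma(\bar T_M)=\langle\gr(M\otimes_\cP\cO)\rangle$. This expression is additive in $M$ by Proposition \ref{P:stable}. It equals $\langle M\rangle$ for cyclic graded modules, by relation (b), and therefore for all $M$.

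The classes $\langle A/J\rangle$ generate $G(Y)$. So any $\gamma(\bar T)$ can be written as $\langle M'\rangle-\langle M\rangle$, with $M$ and $M'$ finite direct sums of such modules, each having $A$ as a summand. Theorem \ref{T:main} completes the proof.
\end{proof}

For the second corollary we need two theorems about a very general quintic threefold $Y\subseteq\PP^4$. Griffiths \cite{Gri69} showed that $Y$ contains two lines $\ell,\ell'$ such that no nonzero multiple of $\ell-\ell'$ is algebraically equivalent to zero (see also \cite[Chapter 8]{Vsn03}). Clemens \cite{Cle83} showed that $\mathcal A_1(Y)$ is infinite-dimensional over $\Q$.

\begin{proof}[Proof of Corollary \ref{C:quintic}]
By the Lefschetz theorem, $\mathcal A_2(Y)$ is spanned by a hyperplane section. So $h\,\mathcal A_2(Y)$ is spanned by a single curve of degree five. Part (i) now follows from Theorem \ref{T:main}, formula (\ref{E:RR}) and the theorem of Clemens.

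For (ii), choose orthonormal vectors $a,b\in\C^5$ that span the plane corresponding to $\ell$. With $(S_1,S_2)$ the $2$-shift, put
$$
\bar T_\ell=(a_1S_1+b_1S_2,\ \dots,\ a_5S_1+b_5S_2).
$$
This is the quotient of the $5$-shift by the ideal of $\ell$. Define $\bar T_{\ell'}$ in the same way, and consider the pure $5$-contractions of rank two
$$
\bar T=\bar T_A\oplus\bar T_\ell,\qquad\bar T'=\bar T_A\oplus\bar T_{\ell'}.
$$
By Corollary \ref{C:models}, the one-dimensional part of $\gamma(\bar T)-\gamma(\bar T')$ in (\ref{E:RR}) is $\ell-\ell'$. This cycle is nonzero in $\mathcal A_1(Y)$ and has degree zero, so it does not lie in $h\,\mathcal A_2(Y)$. Thus $[\bar T]-[\bar T']$ has infinite order.

Let $X$ be the intersection of $V$ with the unit sphere. By Guo and Wang \cite{GW08}, $\bar T_A$ is essentially normal with essential spectrum $X$. So $\bar T$ and $\bar T'$ define elements of $\operatorname{Ext}(X)=K_1(X)$. The contributions of $\bar T_\ell$ and $\bar T_{\ell'}$ are the images of the class of the $2$-shift under the two linear embeddings $S^3\to X$.

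These embeddings are homotopic. Indeed, $Y$ is simply connected and $H_2(Y;\Z)=\Z$, so the two maps $\PP^1\to Y$ of degree one are homotopic by the Hurewicz theorem. Lift the homotopy equivariantly to the circle bundles, starting at the first embedding. The end of the lift differs from the second embedding by a map $\PP^1\to\mathbb T$, and every such map is null-homotopic. By the homotopy invariance of $\operatorname{Ext}$ \cite{BDF77}, the two extensions have the same class. That is, $\bar T$ and $\bar T'$ are unitarily equivalent modulo compact operators.
\end{proof}

\section{Concluding Remarks and Conjectures}\label{S:conc}

For the index, stability under homotopy and stability under compact perturbations go together. Corollary \ref{C:quintic} shows that they come apart for multioperators that satisfy equations: the cycle class has the first property and lacks the second.

Theorem \ref{T:main} concerns only $\pi_0$. Sheaves modulo algebraic equivalence form the degree zero part of the semi-topological $K$-theory of Friedlander and Walker \cite{FW05}, which suggests the following.

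\vskip0.1in
{\bf Conjecture A.} {\em The higher homotopy groups of $\cF(I)$ are the semi-topological $K$-groups of coherent sheaves on the cone $V$.}
\vskip0.1in

Homogeneity was used to dilate multioperators and to pass from a germ module to its associated graded module. We do not know what replaces $G(Y)$ without it.

\vskip0.1in
{\bf Problem B.} {\em Let $I$ be any ideal such that $0\in V$ is not isolated and $V\setminus\{0\}$ is connected. Is $\pi_0\,\cF(I)$ the Grothendieck group of finitely generated $\cO/I\cO$-modules, modulo flat holomorphic deformation?}
\vskip0.1in

The proof of Proposition \ref{P:stable} also uses the equations themselves, through the convergent null-homotopies of Proposition \ref{P:finite}. A condition on the spectrum alone does not supply these.

\vskip0.1in
{\bf Problem C.} {\em Does the cycle class extend to a homotopy invariant of all Fredholm multioperators whose essential Taylor spectrum lies in $V$?}

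\end{document}
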